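\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
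\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{A short proof of Xia's characterization of Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia showed that a generically ordinary family of abelian varieties over a proper curve in characteristic $p>2$ comes from a Shimura curve of Mumford type when its isocrystal is an irreducible tensor product of factors of rank $2$. We give a shorter proof. Its main point is that a nonzero Higgs field is enough to lift the curve. We also show that a family with maximal Higgs field lifts without any change by isogeny.
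\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
The Shimura curves constructed by Mumford \cite{Mum}, and their generalizations in \cite{VZ}, are cut out by Hodge classes which do not come from endomorphisms. They therefore have no evident moduli description in characteristic $p$. Xia \cite{Xia} found a condition on the Dieudonn\'e isocrystal which forces a curve in characteristic $p$ to come from one of them. This paper proves his theorem directly from classical results.

Let $k$ be an algebraically closed field of characteristic $p$, and put $W=W(k)$, $B=W[1/p]$ and $g=2^m$. Fix $n\geq 3$ prime to $p$. Let $C$ be a smooth proper connected curve over $k$ with absolute Frobenius $\sigma$. Let $\pi:X\to C$ be the principally polarized abelian scheme with level $n$ structure given by a nonconstant morphism $C\to\cA_{g,1,n}$, and let $\cE=R^1\pi_{\mathrm{cris},*}\cO_X$ be its Dieudonn\'e crystal. Mumford curves, which we always take together with their families, are recalled in Section \ref{complex}. The following terms are those of \cite{Xia}.

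\begin{defn}
\begin{enumerate}[(a)]
\item A principally polarized Mumford curve with level $n$ structure maps to $\cA_{g,1,n}\otimes\CC$. Its image is a \emph{special Mumford curve}.
\item We call $X\to C$ a \emph{weak Mumford curve} if $C$ maps onto an irreducible component of a reduction of a special Mumford curve.
\end{enumerate}
\end{defn}

As usual, we regard an object over $\bar B$ as a complex object by descending it to a countable algebraically closed subfield $B_0\subset\bar B$ and embedding $B_0$ in $\CC$. A curve in $\cA_{g,1,n}\otimes\bar B$ is defined over a finite extension of $B$. Its reduction is the special fiber of its closure over the integers of that extension.

\begin{thm}\label{main}
Let $p>2$. Suppose that
\begin{enumerate}
\item some closed fiber $X_c$ is ordinary,
\item the isocrystal $\cE[1/p]$ is irreducible and is isomorphic to a product $\cV_1\otimes\cdots\otimes\cV_{m+1}$ of isocrystals of rank $2$.
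\end{enumerate}
Then $X\to C$ is a weak Mumford curve.

If in addition its Higgs field is maximal, then $X\to C$ is a good reduction of a Mumford curve: it lifts to a polarized abelian scheme over a smooth proper $W$-curve, and the geometric generic fiber of the lifting is a Mumford curve.
\end{thm}

\begin{rmk}
This is the main theorem of \cite{Xia}, except that there the second assertion is obtained for some family $Y$ isogenous to $X$. We show that $Y=X$ will do. The isocrystals in (2) carry no Frobenius structure. The rank of the $\cV_i$ and the level structure are implicit in Xia's statement, the latter through the map to $\cA_{g,1,n}$. Section \ref{example} shows that the level structure cannot be omitted.
\end{rmk}

\subsection{Structure of the paper}
Section \ref{complex} contains a lemma on endomorphisms of square zero in a tensor product. Applied to the Hodge decomposition, it recognizes Mumford curves over $\CC$ with no maximality assumption on the Higgs field. This replaces the theorem of Viehweg and Zuo \cite{VZ}. Section \ref{crystals} states the results on crystals that we quote, and Section \ref{example} is not needed for the proof.

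In Section \ref{structure} we apply the same lemma to the local monodromy at an ordinary point. It shows that Frobenius preserves the algebra $\sEnd(\cV_2\otimes\cdots\otimes\cV_{m+1})$, after renumbering. The unit root subcrystal then supplies an order in this algebra. We do not need Frobenius structures on the factors, which in \cite{Xia} require the monodromy groups of all the $\cV_i$, a theorem on the crystalline Picard group from \cite{Xia2}, and a construction of lattices from slopes.

In Section \ref{maximal} we lift any family whose crystal is stable under this order and has nonzero Higgs field. The second assertion of \ref{main} follows, with no analysis of finite group schemes. In Section \ref{general} we find such a family isogenous to $X$ and return to $X$ through canonical liftings of closed points. Neither the geometry of the image of $C$ nor flatness of a space of isogenies is used.

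Several ideas come from earlier work. The plan of lifting an isogenous family with crystal $\cV\otimes\cT$ is Xia's. When the Higgs field is an isomorphism, Lemma \ref{lift}(1) is the crystalline form of his lifting theorem \cite{Xia1}, and goes back to Mochizuki's indigenous bundles \cite{Moc}. The Frobenius descent in \ref{nonzero} is from \cite[Section 6]{Xia1}; see also Krishnamoorthy \cite{Kri}. The link between Serre--Tate coordinates and unipotent monodromy is due to Chai \cite{Chai}; see also van Hoften \cite{vH}. Canonical liftings on Shimura subvarieties were studied by Noot \cite{Noot} and Moonen \cite{Moo}, and the group theory in \ref{recognition} is of the kind used in \cite{Mum,VZ}. More recently Jiang \cite{Jiang} has used integral $p$-adic Hodge theory to prove cases of Chai's Tate-linear conjecture with unramified $p$-adic monodromy, with an application to fourfolds of Mumford type. Apart from the construction of Mumford curves, our proof quotes no result from these papers.

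\section{Shimura curves of Mumford type}\label{complex}

Let $K$ be a totally real field of degree $m+1$. Let $D$ be a quaternion division algebra over $K$, split at exactly one real place, with $\Cor_{K/\Q}(D)\cong M_{2g}(\Q)$. The elements of norm one in $D$ form a $\Q$-group $Q$ with $Q(\R)\cong SL_2(\R)\times SU(2)^m$. The corestriction gives a representation $\rho$ of $Q$ on $\Q^{2g}$. Over $\CC$ it is the tensor product of the standard representations of the $m+1$ factors.

The homomorphisms $U(1)\to SL_2(\R)$ with weights $\pm1$ form two half planes. Let $\fh$ be either of them. Through $\rho$ it parametrizes polarizable Hodge structures of weight one. Choose a lattice, a polarization, and a torsion free arithmetic subgroup $\Gamma$ of $\rho(Q)$ preserving the lattice and $\fh$. The resulting polarized abelian scheme over $\Gamma\backslash\fh$ is a \emph{Mumford curve}.

\begin{lemma}\label{square}
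Let $V_1,\dots,V_{m+1}$ be vector spaces of dimension $2$ over a field of characteristic $0$. Let $\fn\neq0$ be a linear subspace of $\sum_i\End(V_i)\subset\End(\bigotimes_iV_i)$ whose elements have square zero. Then $\fn$ is spanned by an element $N$ of a single $\fsl(V_i)$, and
\[\ker N=\im N=\ell\otimes\bigotimes_{j\neq i}V_j\]
for a line $\ell\subset V_i$.
\end{lemma}

\begin{proof}
An element $N\in\fn$ has trace zero, so $N=\sum N_i$ with $N_i\in\fsl(V_i)$. Split each $\End(V_i)$ into scalars and $\fsl(V_i)$. For $i\neq j$ the component of $N^2$ in $\fsl(V_i)\otimes\fsl(V_j)$ is $2N_i\otimes N_j$, so at most one $N_i$ is nonzero. As $\fn$ is closed under addition, the index $i$ does not depend on $N$. The nilpotent cone of $\fsl_2$ contains no plane, so $\dim\fn=1$. Take $\ell=\ker N_i$.
\end{proof}

We use two theorems of Deligne \cite[4.1.2, 4.2.9]{Hodge} on the $H^1$ of a polarized abelian scheme over a smooth connected complex curve. The Zariski closure of the monodromy has semisimple identity component. In every tensor construction the monodromy invariants form a Hodge substructure, which is the same at all points.

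\begin{prop}\label{recognition}
Let $Z\to S$ be a nonisotrivial polarized abelian scheme with level $n$ structure over a smooth proper connected complex curve. Suppose that the local system $\HH$ with fibers $H^1(Z_s,\CC)$ is a tensor product of $m+1$ local systems of rank $2$.
\begin{enumerate}
\item The Zariski closure of the monodromy is connected, and $\End(\HH)\cong M_r(\CC)$ for some $r$.
\item If $r=1$, then $Z\to S$, with its polarization and level structure, is the pullback of a Mumford curve by a finite surjective morphism. If moreover the Higgs field is maximal, then $Z\to S$ is a Mumford curve.
\end{enumerate}
\end{prop}

\begin{proof}
Over the universal cover of $S$, identify all $H^1(Z_s,\Q)$ with one space $H$, and write $H_\CC=\bigotimes V_i$. Let $\Gamma_0\subset GL(H)$ be the monodromy group, $G$ its Zariski closure and $\fg$ the Lie algebra of $G$. Then $\fg_\CC\subset\sum\End(V_i)$.

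(1) The eigenvalues of any $\gamma\in\Gamma_0$ are algebraic units congruent to $1$ modulo $n\geq3$, so they generate a torsion free group. Hence the closure of $\gamma^\Z$ is connected, and so is $G$. By Deligne's theorems $G$ is semisimple, and $G\neq1$ because the Hodge structure varies. No simple ideal of $\fg$ is compact over $\R$. Otherwise $\Gamma_0$, which preserves a lattice in it and its Killing form, would act on it through a finite group.

Let $h_s:U(1)\to GL(H_\R)$ be the Hodge structure at a point $s$. The group $G$ is the pointwise stabilizer of its invariant tensors, and $h_s$ preserves the spaces of these tensors. So $h_s$ normalizes $G$, and
\[\fg_\CC=\fg^{1,-1}\oplus\fg^{0,0}\oplus\fg^{-1,1}.\]
Conjugation by $h_s(i)$ is a Cartan involution of $\fg_\R$. Its $(-1)$-eigenspace $\fp$ is nonzero, and $\fp_\CC=\fg^{1,-1}\oplus\fg^{-1,1}$.

Elements of $\fg^{1,-1}$ have square zero. By \ref{square}, this space is spanned by an element $e$ of, say, $\fsl(V_1)$, and $\ker e=\im e=H^{1,0}$. Likewise $\bar e$ lies in a single $\fsl(V_j)$, and $\ker\bar e=\im\bar e=H^{0,1}$. The products $e\bar e$ and $\bar ee$ have different images, so $j=1$. Therefore $\fp+[\fp,\fp]$, which is the sum of the noncompact simple ideals of $\fg_\R$, is a real form $\fsl_2(\R)$ of $\fsl(V_1)$. Since the Hodge decomposition comes from two lines in $V_1$, the map $h_s$ factors through the corresponding $SL_2(\R)$, with weights $\pm1$.

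As $\fg_\R$ has only one noncompact simple ideal, $\fg$ is simple over $\Q$. The simple ideals of $\fg_\CC$, say $d$ in number, are thus Galois conjugate to $\fsl(V_1)$. So each is a copy of $\fsl_2$ acting on $H_\CC$ by a multiple of its standard representation. Hence $H_\CC$ is a sum of $r$ copies of the irreducible representation $(\CC^2)^{\otimes d}$, for some $r$.

(2) Now $d=m+1$. The centroid $K$ of $\fg$ is a number field of degree $d$. Over $K$ the Lie algebra $\fg$ is a form of $\fsl_2$, hence the trace zero part of a quaternion algebra $D$. The description of $\fg_\R$ shows that $K$ is totally real and that $D$ splits at exactly one real place. An elliptic curve over $S$ has constant $j$-invariant, so $m\geq1$ and $D$ is a division algebra. The enveloping algebra of $\fg$ maps onto both $\End(H)$ and $\Cor_{K/\Q}(D)$ with the same kernel, as one sees over $\CC$. Thus $\Cor_{K/\Q}(D)\cong\End(H)$ and $G=\rho(Q)$.

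By connectedness all the $h_s$ lie in one half plane $\fh$. Let $\Gamma\supset\Gamma_0$ consist of the elements of $G(\Q)$ which preserve $\fh$ and the integral lattice and are trivial modulo $n$. The family $Z$ is pulled back along the period map $S\to\Gamma\backslash\fh$. This map is holomorphic and nonconstant, hence finite and surjective. Its derivative is the Higgs field. If that is maximal, the map is \'etale, so $\Gamma_0$ has finite index in $\Gamma$ and $S=\Gamma_0\backslash\fh$.
\end{proof}

\begin{rmk}
In \cite{Xia} the arithmetic group is taken inside $Q(\R)$. This makes no difference. The image of a Mumford curve is unchanged by passing to a subgroup of finite index, and $\Gamma_0$ itself lifts to $Q(\R)$ when $S=\Gamma_0\backslash\fh$. Indeed, characters of $\pi_1(S)$ have square roots, so the factors of $\HH$ can be twisted until all but the first have trivial determinant. The first then has trivial determinant too, since $G=\rho(Q)$. This lifts $\Gamma_0$ to $Q(\CC)$. The lift is real because $\Gamma_0\subset\rho(Q(\R))$ and $\ker\rho\subset Q(\R)$.
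\end{rmk}

\section{The crystals associated to an abelian scheme}\label{crystals}

\subsection{Crystals and monodromy}
Crystals are taken to be finite locally free. On any smooth formal lifting of the base, a crystal is a vector bundle with a topologically quasi-nilpotent connection. A formal lifting of the proper curve $C$ is algebraizable, as are its bundles with connection. We write $\cM_C$ for the reduction of a crystal $\cM$ modulo $p$, and $\cM_x$ for the $W$-module it defines at $x\in C(k)$. A \emph{lattice} in an isocrystal $\cN$ is a crystal $\cM$ with $\cM[1/p]=\cN$. The elementary facts on lattices that we need are in Lemma \ref{lattices}.

Isocrystals on $C$, or on an open subset containing $x$, form a Tannakian category over $B$, with the fiber at $x$ as fiber functor. So do finite free modules with connection over $W[[t]][1/p]$, with the fiber at $t=0$. The Tannakian group of an object is its \emph{monodromy group}. It is trivial only for trivial objects, and restriction replaces it by a closed subgroup.

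\subsection{Dieudonn\'e crystals}\label{dieudonne}
A Dieudonn\'e crystal is a crystal $\cM$ with a map $F:\cM^\sigma\to\cM$ whose image contains $p\cM$. Its Hodge bundle $\omega_\cM\subset\cM_C$ is characterized by
\begin{equation}\label{hodge}
\omega_\cM^\sigma=\ker(F:\cM_C^\sigma\to\cM_C),
\end{equation}
see \cite[2.5.2]{deJ}. The connection induces the Higgs field $\omega_\cM\to(\cM_C/\omega_\cM)\otimes\Omega^1_C$, which is called \emph{maximal} when it is an isomorphism. Morphisms of Dieudonn\'e crystals respect Hodge bundles and Higgs fields. If $\cR$ is a unit root crystal, that is, if its Frobenius is an isomorphism, then $\cR\otimes\cM$ is a Dieudonn\'e crystal with Hodge bundle $\cR_C\otimes\omega_\cM$.

\begin{thm}[{\cite[Main Theorem 1]{deJ}}]\label{dejong}
The functor $\DD$ is an anti-equivalence from Barsotti--Tate groups over $C$ to Dieudonn\'e crystals on $C$.
\end{thm}

Call a lattice $\cM\subset\cE[1/p]$ a \emph{Dieudonn\'e lattice} if $p\cM\subset F\cM^\sigma\subset\cM$. Rescale it so that $\cE\subset\cM\subset p^{-a}\cE$. By \ref{dejong}, the map $p^a:\cM\to\cE$ defines a finite flat subgroup of $X[p^a]$. The quotient $Y$ of $X$ by this subgroup has $\DD(Y)=\cM$, and it has an isogeny $Y\to X$ of $p$-power degree.

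\begin{thm}[{Grothendieck--Messing \cite[Chapter V]{Mes}}]\label{GM}
Let $p>2$, let $S$ be a smooth $p$-adic formal scheme over $W$, and let $Y$ be an abelian scheme over $S\otimes k$. Formal liftings of $Y$ to $S$ correspond, compatibly with base change, to subbundles of $\DD(Y)_S$ lifting the Hodge bundle. A homomorphism lifts, necessarily uniquely, if and only if it respects these subbundles.
\end{thm}

Here $\DD(Y)_S$ is the first de Rham cohomology of any lifting, with its Gauss--Manin connection.

\begin{thm}[{Serre--Tate, Katz \cite{Katz,Ord}}]\label{ST}
Let $A$ be an ordinary abelian variety of dimension $g$ over $k$.
\begin{enumerate}
\item The slope one summand of $\DD(A)$ is the Hodge filtration of a lifting $A^\can$ over $W$. This canonical lifting is functorial and commutes with duality.
\item The deformation ring of $A$ is $W[[q_{ij}-1]]$, where $1\leq i,j\leq g$. The crystal of the universal deformation has a basis $a_1,\dots,a_g,b_1,\dots,b_g$ such that the $a_j$ span its unit root part and
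\[\nabla a_j=0,\qquad\nabla b_i=\sum_ja_j\otimes d\log q_{ij}.\]
\end{enumerate}
\end{thm}

\section{Example}\label{example}

Families satisfying the hypotheses of \ref{main} are given in \cite[Section 4]{Xia}. From any such $X\to C$ we construct a family which shows that the level structure is needed. The proof of \ref{main} gives a lifting of $C$ whose generic fiber dominates a Mumford curve. So $C$ has genus at least $2$, and $m$ is even because $\Cor_{K/\Q}(D)$ splits over $\R$.

The dihedral group $\Delta$ of order $8$ acts on $X\times_CX$ by signed permutations, preserving the principal polarization. Since $p>2$, the curve $C$ has a connected \'etale $\Delta$-cover. Let $X'$ be the corresponding twist of $X\times_CX$. Its isocrystal is the product of $\cE[1/p]$ with a factor of rank $2$ having monodromy $\Delta$. This product is irreducible: over $\CC$ the local system of $\cE$ stays irreducible on the cover, by \ref{lifting}(2) and \ref{recognition}(1), and $\Delta$ acts irreducibly on $\CC^2$. Thus $X'$ satisfies conditions (1) and (2) of \ref{main}. But there is no Mumford curve in relative dimension $2^{m+1}$, as $m+1$ is odd.

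\section{The structure of $\cE$}\label{structure}

From now on assume that $p>2$ and that conditions (1) and (2) of \ref{main} hold. Let $C^o\ni c$ be the ordinary locus and $\cU\subset\cE|_{C^o}$ the unit root subcrystal. Modulo $p$ it is a complement to the Hodge bundle. Write $E=\bigotimes V_i$ and $E_0\subset E$ for the fibers at $c$ of $\cE[1/p]=\bigotimes\cV_i$ and of $\cU[1/p]$. The monodromy group $\Pi\subset GL(E)$ of $\cE[1/p]$ lies in the image of $\prod GL(V_i)$.

\begin{lemma}\label{local}
After renumbering the factors, $E_0=\ell\otimes V_2\otimes\cdots\otimes V_{m+1}$ for a line $\ell\subset V_1$, and $\Pi$ maps onto $PGL(V_1)$.
\end{lemma}

\begin{proof}
Let $W[[t]]$ be the completed local ring at $c$ of a lifting of $C$. Lift the Serre--Tate parameters of $X$ over $k[[t]]$ to series $q_{ij}\in1+tW[[t]]$. The connection on $\cE\otimes W[[t]]$ is then given by \ref{ST}(2). So the monodromy group $\Pi_c\subset\Pi$ of $\cE\otimes W[[t]][1/p]$ lies in $1+\Hom(E/E_0,E_0)$.

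Suppose $\Pi_c=1$. Then the horizontal sections $b_i-\sum_j(\log q_{ij})a_j$ have bounded denominators, so $p^r\log q_{ij}\in pW[[t]]$ for some $r$. Exponentiating gives $q_{ij}^{p^r}\equiv1$, and hence $q_{ij}\equiv1$, modulo $p$. Thus $C\to\cA_{g,1,n}$ is constant on the formal neighborhood of $c$, a contradiction.

The Lie algebra of $\Pi_c$ therefore contains some $N\neq0$, and $\im N\subset E_0\subset\ker N$. By \ref{square} we may assume $N\in\fsl(V_1)$, and $E_0$ has the stated form. Since $\cE[1/p]$ is irreducible, $\Pi$ is reductive. Its image in $PGL(V_1)$ is a reductive group whose Lie algebra contains a nonzero nilpotent element, so it is the whole group.
\end{proof}

Put $\cV'=\cV_2\otimes\cdots\otimes\cV_{m+1}$, with fiber $V'$ at $c$. We regard $\sEnd(\cV')$ as a subalgebra of $\sEnd(\cE[1/p])$.

\begin{prop}\label{order}
There is a lattice $\cT\subset\cV'$ such that $\cR=\sEnd(\cT)$ preserves $\cU$ and satisfies $F\cR^\sigma F^{-1}=\cR$. In particular $\cR$ is a unit root crystal.
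\end{prop}

\begin{proof}
Consider the subisocrystal $F\,\sEnd(\cV')^\sigma F^{-1}$ of $\sEnd(\cE[1/p])$. Its fiber $A$ at $c$ is stable under $\Pi$. The elements of $A$ preserve $E_0$, because $\End(V')$ and $F$ do. They therefore preserve all $\Pi(\bar B)$-translates of $E_0$. By \ref{local}, these are the spaces $\ell'\otimes V'$ for all lines $\ell'\subset V_1\otimes\bar B$. An endomorphism preserving three such spaces lies in $\End(V')$. Comparing ranks, we get
\begin{equation}\label{stable}
F\,\sEnd(\cV')^\sigma F^{-1}=\sEnd(\cV').
\end{equation}

The monodromy group over $C^o$ preserves $E_0$, hence $\ell$. So $\ell$ is the fiber of a subisocrystal of $\cV_1|_{C^o}$. Choose a lattice $\cL$ in it. Then $\cU=\cL\otimes\cT$ for the lattice $\cT=\cL^{-1}\otimes\cU$ in $\cV'|_{C^o}$. Extend $\cT$ to $C$ by \ref{lattices}. Over $C^o$, the algebra $\cR=\sEnd(\cT)$ consists of the sections of $\sEnd(\cV')$ which preserve $\cU$. Since $F\cU^\sigma=\cU$, equation \eqref{stable} gives $F\cR^\sigma F^{-1}=\cR$ over $C^o$. By \ref{lattices} this holds over $C$.
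\end{proof}

\begin{prop}\label{morita}
There exists an $\cR$-stable Dieudonn\'e lattice in $\cE[1/p]$. Every such lattice $\cM$ has the form $\cV\otimes\cT$ for a lattice $\cV\subset\cV_1$, and $\omega_\cM=L\otimes\cT_C$ for a line subbundle $L\subset\cV_C$.
\end{prop}

\begin{proof}
The action of $\cR$ embeds $\cE[1/p]$ in $\sHom(\cR,\cE)[1/p]$, compatibly with Frobenius. Its intersection with the Dieudonn\'e crystal $\sHom(\cR,\cE)$ is a lattice by \ref{lattices}. It is a Dieudonn\'e lattice because $\sigma$ is flat and so commutes with intersections. It consists of the sections $v$ with $\cR v\subset\cE$, so it is $\cR$-stable.

For any such $\cM$, Morita equivalence gives $\cM=\cV\otimes\cT$ with $\cV=\sHom_\cR(\cT,\cM)$. The action $\cR\otimes\cM\to\cM$ is a morphism of Dieudonn\'e crystals, so $\cR_C$ preserves $\omega_\cM$. Thus $\omega_\cM=L\otimes\cT_C$ for a subbundle $L$. It has rank one because $\omega_\cM$ has rank $g$.
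\end{proof}

\section{Lifting and the case of maximal Higgs field}\label{maximal}

Let $\cV$ be a crystal of rank $2$ on $C$ and $L\subset\cV_C$ a line subbundle. The connection induces a map of line bundles
\[\theta:T_C\longrightarrow P:=\sHom(L,\cV_C/L).\]
In the situation of \ref{morita}, the Higgs field of $\cM$ is $\theta\otimes\mathrm{id}_\cT$.

\begin{lemma}\label{lift}
Suppose $\theta\neq0$.
\begin{enumerate}
\item There are a smooth proper lifting $\tilde C$ of $C$ over $W$ and a line subbundle $\tilde L\subset\cV_{\tilde C}$ lifting $L$.
\item If $\theta(x)\neq0$, then every direct summand of $\cV_x$ lifting $L_x$ equals $\tilde x^*\tilde L$ for some $\tilde x\in\tilde C(W)$ above $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_r=W/p^r$ for $r\geq1$. The local liftings of a line subbundle from level $r$ to level $r+1$ form a torsor under $P$. Let $U'$ be a smooth lifting over $W_{r+1}$ of an open subset of $C$, and let $L'\subset\cV_{U'}$ lift $L$. Let $u$ be a map from a flat $W_{r+1}$-scheme to $U'$. The maps congruent to $u$ modulo $p^r$ are the maps $v=u+p^r\delta$, where $\delta$ is a section of the pullback of $T_C$. The crystal identifies $v^*\cV$ with $u^*\cV$ by Taylor's formula
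\[v^*s\longmapsto u^*s+p^r\nabla_\delta s.\]
The higher terms vanish because $p^{r+1}$ divides $p^{rj}/j!$ when $j\geq2$ and $p>2$. Hence
\begin{equation}\label{taylor}
v^*L'-u^*L'=\theta(\delta).
\end{equation}

(1) Suppose $(C,L)$ has been lifted over $W_r$. Cover $C$ by two affine open sets $U_1$ and $U_2$. On each of them lift the curve and the line bundle over $W_{r+1}$, and glue the two curves along the overlap. The two line bundles then differ by some $s\in P(U_1\cap U_2)$. Changing the line bundles changes $s$ by an arbitrary element of $P(U_1)+P(U_2)$. By \eqref{taylor}, changing the gluing changes $s$ by an arbitrary element of $\theta(T_C(U_1\cap U_2))$. The cokernel of $\theta$ has finite support, so
\[H^1(C,T_C)\longrightarrow H^1(C,P)\]
is surjective. We can therefore make $s=0$. Now pass to the limit and algebraize.

(2) Suppose $\tilde x$ gives the required summand modulo $p^r$. Since $\theta(x)$ is bijective, \eqref{taylor} lets us change $\tilde x$ by a multiple of $p^r$ so that it does so modulo $p^{r+1}$. These corrections converge.
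\end{proof}

\begin{thm}\label{lifting}
Let $f:Y\to X$ be an isogeny of $p$-power degree such that the lattice $\DD(Y)\subset\cE[1/p]$ is $\cR$-stable and has nonzero Higgs field. Give $Y$ the polarization $\lambda$ and the level structure pulled back from $X$. Then these data lift to a polarized abelian scheme $(\tilde Y,\tilde\lambda)$ with level $n$ structure over a smooth proper $W$-curve $\tilde C$, in such a way that
\begin{enumerate}
\item for all but finitely many $x\in C^o(k)$, the fiber of $\tilde Y$ at some $\tilde x\in\tilde C(W)$ above $x$ is $Y_x^\can$;
\item the geometric generic fiber of $\tilde Y\to\tilde C$ satisfies the hypotheses of \ref{recognition}, with $r=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\DD(Y)=\cV\otimes\cT$ as in \ref{morita}, and take $(\tilde C,\tilde L)$ from \ref{lift}. By \ref{GM}, the subbundle $\tilde L\otimes\cT_{\tilde C}$ defines a formal lifting $\tilde Y$.

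Let $x$ be an ordinary point with $\theta(x)\neq0$. The unit root crystal $\cR_x$ is spanned by elements commuting with $F$, so it preserves the slope one summand of $\DD(Y)_x$. That summand is therefore $\ell_x\otimes\cT_x$, where $\ell_x\subset\cV_x$ is a direct summand lifting $L_x$. Now \ref{lift}(2) and \ref{ST}(1) give the point $\tilde x$ of (1).

By \ref{GM}, the obstruction to lifting $\lambda:Y\to Y^t$ is the map of vector bundles
\[\omega_{\tilde Y^t}\longrightarrow\DD(Y)_{\tilde C}/\omega_{\tilde Y}\]
induced by $\DD(\lambda)$. It vanishes along each $\tilde x$, since homomorphisms extend to canonical liftings. These sections are Zariski dense in $\tilde C$, so $\lambda$ lifts. Grothendieck's existence theorem then algebraizes $(\tilde Y,\tilde\lambda)$. The level structure lifts because $\tilde Y[n]$ is \'etale.

The generic fiber has nonzero Higgs field, so it is not isotrivial. Its de Rham cohomology is the value of $\cE[1/p]=\bigotimes\cV_i$ on $\tilde C$, hence a tensor product of connections of rank $2$. Choose $B_0$ so that this decomposition descends along with the family. Then \ref{recognition} applies over $\CC$. Horizontal endomorphisms commute with extension of the ground field, so $\End(\cE[1/p])\otimes_B\bar B\cong M_r(\bar B)$. By irreducibility, $\End(\cE[1/p])$ is thus a central division algebra over $B$. The Brauer group of $B$ is trivial because $k$ is algebraically closed \cite[X, \S7]{Serre}. Hence $r=1$.
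\end{proof}

\begin{prop}\label{itself}
If the Higgs field of $X$ is maximal, then $\cE$ is $\cR$-stable.
\end{prop}

\begin{proof}
Let $a\geq0$ be minimal with $p^a\cR\cE\subset\cE$, and suppose $a>0$. The action multiplied by $p^a$ is a morphism of Dieudonn\'e crystals $\cR\otimes\cE\to\cE$. Let $\mu$ be its reduction modulo $p$, and work over $C^o$. Since $\cR\cU\subset\cU$, the map $\mu$ kills the reduction of $\cR\otimes\cU$, which is a complement to the Hodge bundle. So $\mu$ induces zero on the quotients by the Hodge bundles. It commutes with the Higgs fields, and that of $\cE$ is injective, so $\mu$ kills the Hodge bundle as well. Thus $\mu=0$ over $C^o$, hence over $C$. This contradicts the minimality of $a$.
\end{proof}

If the Higgs field of $X$ is maximal, we may therefore take $Y=X$ in \ref{lifting}. The Higgs field of the lifting is an isomorphism modulo $p$, hence everywhere on the proper curve $\tilde C$. By \ref{recognition}(2), the geometric generic fiber is a Mumford curve. This proves the second assertion of \ref{main}.

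\section{The case of arbitrary Higgs field}\label{general}

\begin{prop}\label{nonzero}
Some $\cR$-stable Dieudonn\'e lattice in $\cE[1/p]$ has nonzero Higgs field.
\end{prop}

\begin{proof}
We first check that $\deg\omega_Y>0$ for every $Y$ isogenous to $X$. The Hasse invariant of $Y$ is a section of $(\det\omega_Y)^{p-1}$ which vanishes exactly on $C\setminus C^o$. So $\deg\omega_Y>0$ if and only if $C^o\neq C$, a condition independent of $Y$. It holds for $Y=X$, because $\det\omega$ is ample on $\cA_{g,1,n}$ \cite[V.2]{FC}.

By \ref{morita} we can now choose an $\cR$-stable Dieudonn\'e lattice $\cM$ with $\deg\omega_\cM$ minimal. Suppose its Higgs field is zero. Then the inverse image $\cM'\subset\cM$ of $\omega_\cM$ is stable under the connection, so it is an $\cR$-stable lattice. By \eqref{hodge}, $F\cM'^{\,\sigma}=p\cM$, which lies between $p\cM'$ and $\cM'$. So $\cM'$ is a Dieudonn\'e lattice, and $p^{-1}F:\cM'^{\,\sigma}\to\cM$ is an isomorphism of Dieudonn\'e crystals. Hence
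\[\deg\omega_\cM=p\deg\omega_{\cM'}>\deg\omega_{\cM'},\]
contrary to the choice of $\cM$.
\end{proof}

\subsection{Proof of the first assertion of \ref{main}}
By \ref{nonzero} and \ref{dejong}, there is an isogeny $f:Y\to X$ to which \ref{lifting} applies. Over the field $B_0$ chosen there, take a connected finite \'etale cover $S$ of the generic fiber of $\tilde C$ on which $\ker\tilde\lambda$ is constant. For each maximal isotropic subgroup $\Phi\subset\ker\tilde\lambda$, the quotient $\tilde Y_S/\Phi$ inherits a principal polarization \cite[\S23]{AV} and a level $n$ structure. Its complex local system is the pullback of that of $\tilde Y$. The Zariski closure of the monodromy is connected, so it does not change on the cover, and we still have $r=1$. By \ref{recognition}(2), the image $M_\Phi\subset\cA_{g,1,n}$ of this family is a special Mumford curve.

Let $x$ be one of the points in \ref{lifting}(1). The isogeny $f_x$ lifts to an isogeny $Y_x^\can\to X_x^\can$, compatible with polarizations and level structures. Since $X_x^\can$ is principally polarized, the kernel over $\bar B$ is maximal isotropic in $\ker\tilde\lambda$. So $X_x^\can$ defines a point of $M_\Phi(\bar B)$ for some $\Phi$.

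There are only finitely many $\Phi$, so one of them serves for infinitely many $x$. The reduction of that $M_\Phi$ contains the moduli points of all the corresponding $X_x$. It is closed, so it contains the image of $C$. It has dimension one, so the image of $C$ is one of its irreducible components. Thus $X\to C$ is a weak Mumford curve, and \ref{main} is proved. \qed

\appendix

\section{Lattices in an isocrystal}

\begin{lemma}\label{lattices}
Let $\cN$ be an isocrystal on a smooth connected curve over $k$, and let $j$ be the inclusion of a dense open subset $U$.
\begin{enumerate}
\item A lattice in $\cN$ meets any subisocrystal in a lattice of that subisocrystal.
\item An inclusion between two lattices in $\cN$ may be checked over $U$.
\item Every lattice $\cM_U$ in $\cN|_U$ extends to a lattice in $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on a smooth formal lifting. A coherent sheaf without $p$-torsion is locally free if its reduction modulo $p$ is torsion free. Quasi-nilpotence of the connection passes to subobjects and does not depend on the lattice.

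(1) The reduction of the intersection embeds in the reduction of the given lattice.

(2) A map of vector bundles which is divisible by $p$ over $U$ is divisible by $p$ everywhere.

(3) Let $\cM$ be the sheaf of sections of $\cN$ whose restriction to $U$ lies in $\cM_U$. It is stable under the connection. Fix a lattice $\cM_0$ in $\cN$. As in (2), we have $p^a\cM_0\subset\cM\subset p^{-a}\cM_0$ for some $a$. The quotient $\cM/p^a\cM_0$ is the kernel of the map of quasi-coherent sheaves
\[p^{-a}\cM_0/p^a\cM_0\longrightarrow j_*(p^{-a}\cM_0|_U/\cM_U),\]
so $\cM$ is coherent. Its reduction embeds in $j_*(\cM_U/p\cM_U)$ and is therefore torsion free.
\end{proof}

\end{document}
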